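\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}

\begin{document}

\title{The Competitive Ratio of Adaptive Group Testing with an Unknown Number of Defectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study adaptive group testing algorithms that are not told the number of defectives. We show that the best competitive ratio lies between $4/3$ and $1.343$, where the previous bounds were $1.31$ and $1.431$. The proof combines a strengthened counting bound with a version of Hwang's algorithm that adjusts its pool size as it runs. When the benchmark is the counting bound itself, we solve the problem exactly: the capacity is the logarithm of the golden ratio.
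\end{abstract}

\section{Introduction and notation}

In the group testing problem of Dorfman \cite{dorfman}, a population of $N$ items contains $K$ defective items, and the others are good. A test on a pool of items is positive if the pool contains a defective, and negative otherwise. Our tests are noiseless and adaptive, and the defective set must be found with certainty. Logarithms are to base 2.

Baldassini, Johnson and Aldridge \cite{bja} showed that adaptive group testing has capacity 1 when $K=o(N)$. Their idea was to match the counting bound $\log\binom{N}{K}$ with Hwang's binary splitting algorithm \cite{hwang}, whose pools are sized to make the two outcomes almost equally likely. They assume that $K$ is known.

Du and Hwang \cite{dh93} asked how much it costs not to know $K$. Write $M(K,N)$ for the least worst-case number of tests when $K$ is known. For an algorithm $\A$ that knows only $N$, write $M_\A(K\mid N)$ for the largest number of tests it uses on an input with $K$ defectives. Let $B(K,N)=\log\sum_{i\le K}\binom{N}{i}$ be the counting bound for at most $K$ defectives.

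\begin{definition}
An algorithm $\A$ is $c$-\emph{competitive} if there is a constant $a$ such that, for all $0\le K<N$,
\begin{equation*}
M_\A(K\mid N)\le c\,M(K,N)+a .
\end{equation*}
It has \emph{rate} $R>0$ if the same holds with $B(K,N)/R$ in place of $c\,M(K,N)$. We write $c^*$ for the infimum of the possible $c$. The \emph{capacity} $C^*$ is the supremum of the possible $R$.
\end{definition}

The value of $c^*$ has been open since 1993. The best published bounds we know are $c^*\ge1.31$ \cite{st} and $c^*\le1.431$ \cite{wu}. Our main result locates it to within $0.01$.

\begin{theorem}\label{thm:main}
Let $\gamma=-\log(1-2^{-1/3})=2.2771\ldots$. Then
\begin{equation*}
\frac43\le c^*\le\frac{3\gamma+1}{3\gamma-1}=1.3429\ldots .
\end{equation*}
\end{theorem}

The lower bound is a short deduction from an adversary argument in \cite{st}. The work lies in the upper bound, for which we improve both halves of the argument of \cite{bja}. We give an algorithm that chooses its pool size from the items classified so far. We also strengthen the counting bound near $K=N/3$, where that algorithm is furthest from optimal.

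We do not determine $c^*$ exactly. The next theorem gives the exact answer for the counting bound. It also shows that $c^*=4/3$ would imply the asymptotic form of the conjecture of Hu, Hwang and Wang \cite{hhw} that $M(K,3K)=3K-1$.

\begin{theorem}\label{thm:cap}
Let $\varphi=(1+\sqrt5)/2$.
\begin{enumerate}
\item $C^*=\log\varphi=0.694\ldots$.
\item The algorithms that give this rate and the upper bound of Theorem \ref{thm:main} use $(1+o(1))\log\binom NK$ tests in any regime with $1\le K=o(N)$.
\item If $c^*=4/3$, then $M(K,3K)=(3-o(1))K$.
\end{enumerate}
\end{theorem}

Section \ref{sec:existing} reviews earlier work and states the results that we use. Section \ref{sec:lower} proves the new lower bound on $M(K,N)$. Section \ref{sec:upper} analyses the algorithm and deduces Theorems \ref{thm:main} and \ref{thm:cap}.

\section{Existing performance guarantees}\label{sec:existing}

Competitive algorithms are known with ratios $2.75$ \cite{dh93}, $2$ \cite{barnoy}, $1.65$ \cite{dxsc}, $1.5+\epsilon$ \cite{schlaghoff}, $1.452$ \cite{st} and $1.431$ \cite{wu}. Ours is built from the following standard step of binary splitting \cite{hwang,du}.

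A \emph{round of size $m$} tests $m$ unclassified items. If the test is negative, they are all good. If it is positive, we find the first defective in the pool, and so learn that the items before it are good. For $m=2^i$ we do this by halving, in $i$ more tests. For $m=3$ we test the first item and then, if it is good, the second.

If fewer than $m$ items remain, we fill the end of the pool with dummy good items. A negative round of this kind finishes the search. We count its single test separately and exclude it below.

Call a round \emph{affordable at prices $(a,c)$} if, whatever its outcome, it uses at most $ag+ck$ tests, where $g$ and $k$ are the numbers of good and defective items that it classifies.

\begin{lemma}\label{lem:round}
A round of size $2^i$ is affordable if $a\ge2^{-i}$ and $c\ge i+1$. A round of size 3 is affordable if $a\ge1/3$, $c\ge2$ and $a+c\ge3$.
\end{lemma}

\begin{IEEEproof}
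A negative round classifies $m$ good items in one test. A positive round of size $2^i$ finds a defective in $i+1$ tests. A positive round of size 3 either finds a defective in two tests, or finds a defective and at least one good item in three.
\end{IEEEproof}

Using only rounds of size 1, or only rounds of size 2, gives the known bounds (see \cite{hhw,aldridge})
\begin{equation}\label{eq:pairs}
M(K,N)\le\min\left\{N,\ \frac{N+3K}{2}+1\right\}.
\end{equation}

Scheidweiler and Triesch obtain their lower bound from an adversary who calls every pool of two or more unclassified items positive. It gives the following.

\begin{theorem}[\cite{st}]\label{thm:st}
For every algorithm $\A$ that is not told $K$, and every $N\ge1$, there is a $K<N$ with $M_\A(K\mid N)\ge N+K$.
\end{theorem}

It is convenient to allow \emph{at most} $k$ defectives. For integers $g,k\ge0$, let $V(g,k)$ be the least worst-case number of tests for $g+k$ items of which at most $k$ are defective. This changes the problem by at most one test.

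\begin{theorem}[\cite{hsd}]\label{thm:hsd}
For $0\le K<N$,
\[ M(K,N)\le V(N-K,K)\le M(K,N)+1 . \]
\end{theorem}

Finally, with $h$ the binary entropy, put
\[ I(g,k)=(g+k)\,h\!\left(\frac{k}{g+k}\right). \]
The function $I(s,1)=\log(1+s)+s\log(1+1/s)$ is increasing and concave. We use the standard estimates
\begin{equation}\label{eq:binom}
\begin{split}
\log\binom{g+k}{k}&\ge I(g,k)-\log(g+k+1),\\
\log\binom NK&\ge K\log(N/K).
\end{split}
\end{equation}

At high densities the counting bound is not tight. Du and Hwang \cite{dh82} showed that $M(K,N)=N-1$ for $K<N\le 21K/8$. Riccio and Colbourn \cite{rc} extended this, for large $K$, to any ratio $N/K$ below $\log_{3/2}3\approx2.71$. We follow these authors in combining an adversary with counting.

\section{New information-theoretic lower bound}\label{sec:lower}

Put
\begin{align*}
\lambda_0&=\tfrac32(\gamma-1)=1.9157\ldots,\\
\theta&=1/(2^{1/3}-1)=3.8473\ldots .
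\end{align*}
The functions $g+k$ and $g/3+\gamma k$ agree on the ray $g=\lambda_0k$. The second is tangent to $I(g,k)$ along $g=\theta k$. That ray corresponds to the density at which a pool of three items is positive with probability $1/2$.

\begin{theorem}\label{thm:lower}
If $g\le\theta k$ and $g+k\le N$, then
\[ V(g,k)\ge\min\{g+k,\ g/3+\gamma k\}-\log(5N+2)-400 . \]
\end{theorem}

A \emph{state} $(X,\HH,k)$ consists of a set $X$ of unclassified items, a list $\HH$ of subsets of $X$ called \emph{edges}, and a budget $k$. Every edge has at least two items. A set $D\subseteq X$ is \emph{feasible} if $|D|\le k$ and $D$ meets every edge. We consider only states with a feasible set.

Let $V(X,\HH,k)$ be the least worst-case number of tests needed to identify a feasible set. By the counting bound, it is at least the logarithm of the number of feasible sets. Restricting the feasible sets cannot increase it.

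The first lemma trades each edge for one defective and one test. For a single edge, the idea is due to Hu, Hwang and Wang \cite{hhw}. We need it for many overlapping edges.

\begin{lemma}\label{lem:trade}
If $|X|=g+k$ with $g\ge0$, and $|\HH|\le e\le k$, then
\[ V(X,\HH,k)\ge e+V(g,k-e). \]
\end{lemma}

\begin{IEEEproof}
Shrinking each edge to two of its items only restricts the feasible sets, so assume that every edge is a pair. Let $\A$ be an optimal algorithm for the state. We construct an algorithm $\B$ for $|X|-e$ items with at most $k-e$ defectives, by simulating $\A$.

The simulation keeps a set $R\subseteq X$ of items declared defective and a disjoint reserved set $Y\subseteq X$. Put $t=e-|R|$, and call an edge \emph{open} if it misses $R$. We maintain two properties:
\begin{itemize}
\item $Y$ contains every open edge, and $|Y|\ge t$;
\item if $|Y|>t$, then $Y$ is the union of the open edges, and there are at most $t$ of them.
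\end{itemize}
Initially $R$ is empty, and $Y$ is the union of the edges, enlarged to $e$ items if it is smaller. At most $|X|-e$ items lie outside $R\cup Y$. We identify them with distinct items of the population of $\B$.

Suppose that $\A$ tests $S$. If $S$ misses $R\cup Y$, then $\B$ performs the test. If $S$ meets $R$, then $\B$ answers positive without testing. Otherwise $\B$ moves one item of $S\cap Y$ to $R$ and answers positive without testing. It then releases from $Y$ items that lie in no open edge, until there are none or $|Y|=t$. Each released item is identified with a new item of its population. Both properties are preserved, since a move made when $|Y|>t$ closes at least one edge.

Let $D_0$ consist of $R$ and those identified items that are truly defective. Every test so far meets $R$ or misses $R\cup Y$. Hence $D_0\cup Y'$ agrees with all the answers for every $Y'\subseteq Y$. This set is feasible if $|Y'|\le t$ and $Y'$ meets every open edge.

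If $Y$ is nonempty, there are two such sets $Y'$. When $|Y|=t$, take $Y$, and $Y$ with one item removed. When $|Y|>t$, fix an open edge $\{y,y'\}$, and pick one item from each open edge, either avoiding $y$ or avoiding $y'$.

So $\A$ stops only when $Y$ is empty. At that point $|R|=e$, all the items of $\B$ have been identified, and the output of $\A$ gives their status. At least $e$ answers were given without testing.
\end{IEEEproof}

For $g,k\ge1$ we deduce that
\begin{equation}\label{eq:step}
V(g,k)\ge\min\{1+V(g-1,k),\ 2+V(g,k-1)\}.
\end{equation}
Indeed, if an optimal algorithm first tests a single item, answer negative. Otherwise answer positive and use Lemma \ref{lem:trade} with $e=1$.

The next lemma is the main step. The adversary adds virtual items to the population, which lowers the density until every pool of three or more items can be called positive. On smaller pools it follows the majority. Either the virtual items run out and the counting bound applies, or the game returns to the ray $g=\lambda_0k$ and Lemma \ref{lem:trade} applies.

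\begin{lemma}\label{lem:main}
If $\lambda_0k_0<g_0\le\theta k_0$, then one of the following holds.
\begin{enumerate}
\item[(a)] $V(g_0,k_0)\ge g_0/3+\gamma k_0-\log(5k_0+2)-3$.
\item[(b)] There are integers $g'\ge0$ and $0\le k'\le k_0$ with $-2\le g'-\lambda_0k'\le0$ and
\[ V(g_0,k_0)\ge V(g',k')+\frac{g_0-g'}2+2(k_0-k')-1 . \]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Start with $g_0+k_0$ items, budget $k_0$ and no edges. We repeatedly answer an optimal first test for the current state $(X,\HH,k)$, and we may also reveal the status of items. After $T$ tests,
\begin{equation}\label{eq:T}
V(g_0,k_0)\ge T+V(X,\HH,k).
\end{equation}
In particular, the process is finite. We keep a counter $e\ge|\HH|$, initially 0, and write $g=|X|-k$ and $r=k-e$. We stop as soon as
\begin{equation}\label{eq:stop}
g\le\lambda_0\max\{r,0\}.
\end{equation}

\emph{Two potentials.} Let $W_z$ be the number of feasible sets when $z$ virtual items, lying in no edge, are added to $X$. Define
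\begin{align*}
\Psi&=\max_{z\ge0}\,(\log W_z-z/3),\\
\Lambda&=T+e+g/2+2r .
\end{align*}
The maximum exists because $W_z$ grows polynomially. Initially $\Lambda=g_0/2+2k_0$. Taking $z=\lceil\theta k_0\rceil-g_0$, and using (\ref{eq:binom}) and $I(\theta,1)=\theta/3+\gamma$, we find that initially
\begin{equation}\label{eq:psi0}
\Psi\ge g_0/3+\gamma k_0-\log(5k_0+2)-1 .
\end{equation}
We will answer each test so that neither $T+\Psi$ nor $\Lambda$ decreases.

Let $z$ attain the maximum in $\Psi$. If $z\le2$, then $W_z\le4W_0$. The counting bound gives $V(X,\HH,k)\ge\Psi-2$, so (a) follows from (\ref{eq:T}) and (\ref{eq:psi0}), and we are done.

Suppose that $z\ge3$. By maximality,
\begin{equation}\label{eq:half}
W_{z-3}\le W_z/2 .
\end{equation}
Some feasible set therefore uses a virtual item, so some feasible subset of $X$ has fewer than $k$ items. Since $g\ge1$, it can be enlarged within $X$. Thus the state is not yet solved, and it has an optimal first test $S$, a nonempty subset of $X$. Call the $W_z$ feasible sets \emph{candidates}. Deleting the virtual items from a candidate leaves a feasible set, so any answer that agrees with a candidate is legitimate.

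\emph{Choosing the answer.} There are three cases.

1) If $|S|\ge3$, answer positive. To bound the loss, pair three items of $S$ with three virtual items and exchange them. This maps the candidates missing $S$ injectively to candidates missing those three virtual items. By (\ref{eq:half}), at least half of the candidates meet $S$.

2) If $S$ is a single item in no edge, answer negative. The new value of $W_{z+1}$ equals the old value of $W_z$.

3) Otherwise, answer positive if at least half of the candidates meet $S$, and negative if not.

In each case $\Psi$ falls by at most 1.

\emph{Positive answers.} If $|S|\ge2$, add the edge $S$ and raise $e$ by 1. If $S$ is a single item, then it lies in an edge. Remove it from $X$, delete the edges containing it, and lower $k$ and $e$ by 1. In both cases $T$ rises by 1 and $\Lambda$ is unchanged. Also $g$ is unchanged and $r$ does not increase, so (\ref{eq:stop}) still fails.

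\emph{Negative answers.} Here $|S|\le2$. Let $U$ be the set of items $w$ such that $Q\setminus S=\{w\}$ for some edge $Q$. Every candidate missing $S$ contains $U$. In case 2, $U$ is empty. Assign each edge that meets $U$ to one of its items in $U$. We claim that every $w\in U$ receives at least two edges.

The item $w$ receives an edge $Q$ with $Q\setminus S=\{w\}$. Suppose that it receives no other, and pick $v\in Q\cap S$. In any candidate missing $S$, replace $w$ by $v$. The result meets $Q$. It also meets every other edge containing $w$, since that edge is assigned to another item of $U$. This maps the candidates missing $S$ injectively to those meeting $S$, so case 3 would have answered positive. The claim follows.

We carry out the answer in single moves, checking (\ref{eq:stop}) after each one.
\begin{itemize}
\item Reveal the items of $U$ as defective, one at a time. Each move removes the item, deletes the edges containing it, lowers $k$ by 1 and lowers $e$ by 2. By the claim, $e\ge|\HH|$ is preserved. The move raises $r$ by 1 and leaves $g$ and $\Lambda$ unchanged.
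\item Then reveal the items of $S$ as good, one at a time, removing them from $X$ and from the edges. Each move lowers $g$ by 1 and $\Lambda$ by $1/2$. Every remaining edge has at least two items outside $S$.
\item If we have not stopped, raise $T$ by 1.
\end{itemize}
A completed answer does not lower $\Lambda$. If we stop during an answer, its test is not counted, so (\ref{eq:T}) still holds, and $\Lambda$ has fallen by at most 1.

\emph{Stopping.} When (\ref{eq:stop}) first holds, we have $g\ge0$ and
\begin{equation}\label{eq:lam}
\Lambda\ge g_0/2+2k_0-1 .
\end{equation}
Suppose first that $r\ge0$. The last move lowered $g-\lambda_0r$ by less than 2, so $-2\le g-\lambda_0r\le0$. Lemma \ref{lem:trade} and (\ref{eq:T}) give $V(g_0,k_0)\ge T+e+V(g,r)$. By (\ref{eq:lam}), this proves (b) with $(g',k')=(g,r)$.

If $r<0$, then $g=0$ and $|X|=k$. The set $X$ is feasible, and so is $X$ with any one item removed. On the input $X$, every item must therefore be tested alone. Hence
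\[ V(g_0,k_0)\ge T+k=\Lambda-r\ge\Lambda , \]
which proves (b) with $(g',k')=(0,0)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:lower}]
Put $\Delta=\log(5N+2)+400$ and $\mu=1-1/\lambda_0=0.478\ldots$. Write $x=g-\lambda_0k$ and $L(g,k)=\mu g+2k$. Then
\begin{equation}\label{eq:lines}
\begin{split}
g+k&=L+x/\lambda_0,\\
g/3+\gamma k&=L-(\mu-1/3)x .
\end{split}
\end{equation}
We first prove, by induction on $g+k\le N$, that
\begin{equation}\label{eq:ind}
V(g,k)\ge\min\{g+k,\ L(g,k)\}-\Delta\quad\text{if }x\le152 .
\end{equation}

If $g=0$, then $V=k$. If $g>\theta k$, then $x\le152$ forces $g+k<400$, and there is nothing to prove. So let $1\le g\le\theta k$.

If $x\le150$, then (\ref{eq:ind}) applies to $(g-1,k)$ and to $(g,k-1)$. Its right-hand side is smaller at these points by at most 1 and 2 respectively, so (\ref{eq:step}) gives the claim.

If $150<x\le152$, apply Lemma \ref{lem:main}. In case (a), (\ref{eq:lines}) gives $V\ge L-\Delta$. In case (b), induction and (\ref{eq:lines}) give $V(g',k')\ge L(g',k')-2-\Delta$. Since $g-g'\ge x>150$ and $1/2-\mu>0.02$, we obtain
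\begin{equation}\label{eq:return}
\begin{split}
V(g,k)&\ge L(g,k)-\Delta-3+(\tfrac12-\mu)(g-g')\\
&\ge L(g,k)-\Delta .
\end{split}
\end{equation}
This proves (\ref{eq:ind}), which by (\ref{eq:lines}) implies the theorem for $x\le152$.

For $x>152$, apply Lemma \ref{lem:main} once more. Case (a) is the required bound. In case (b), (\ref{eq:return}) holds as before, and $L\ge g/3+\gamma k$.
\end{IEEEproof}

\section{A tighter upper bound}\label{sec:upper}

We now define an algorithm $\A_\lambda$ for each $\lambda\in[8/5,2]$. It keeps the number of tests below several linear functions of the numbers of good and defective items found. At each point it uses a round that is affordable for the two functions that matter most. This way of steering is in the spirit of Blackwell's approachability \cite{blackwell}.

The prices $(a_j,c_j)$ and pool sizes $m_j$ are as follows, where $s_j=(c_{j+1}-c_j)/(a_j-a_{j+1})$.
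\[
\begin{array}{c|cccc}
j&a_j&c_j&m_j&s_j\\ \hline
0&1+1/\lambda&1&1&\lambda\\
1&1&2&2&\lambda\\
2&1/2&2+\lambda/2&3&\lambda\\
3&3/8&2+5\lambda/8&4&16-5\lambda\\
j\ge4&2^{2-j}&j&2^{j-1}&2^{j-1}
\end{array}
\]
By Lemma \ref{lem:round}, a round of size $m_j$ is affordable at both $(a_j,c_j)$ and $(a_{j+1},c_{j+1})$. Put $u_j(k)=s_jk+3\cdot2^j$. The $s_j$ are nondecreasing and $s_j+m_j\le3\cdot2^j$, so
\begin{equation}\label{eq:gap}
u_j(k+1)+m_j\le u_{j+1}(k).
\end{equation}

The algorithm has two phases.

\emph{Phase 1.} Repeat the following $J=\lceil\log N\rceil$ times. Test all unclassified items together. If the test is negative, stop. Otherwise find one defective by halving.

\emph{Phase 2.} Let $g$ and $k$ count the good and defective items classified so far in this phase. While unclassified items remain, take the least $j$ with $g<u_j(k+1)$, and perform a round of size $m_j$.

\begin{theorem}\label{thm:upper}
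Let $G_\lambda(g,k)=\min_j(a_jg+c_jk)$ for $k>0$. Then $M_{\A_\lambda}(0\mid N)=1$ and, uniformly over $1\le K<N$,
\begin{align}
M_{\A_\lambda}(K\mid N)&\le G_\lambda(N-K,K)+O(\log^2N),\label{eq:dense}\\
M_{\A_\lambda}(K\mid N)&\le(1+o(1))K\log N.\label{eq:sparse}
\end{align}
\end{theorem}

\begin{IEEEproof}
Define $b_0=0$ and $b_{j+1}=b_j+3\cdot2^j(a_j-a_{j+1})$, so that $0\le b_j\le6j$. Put $\ell_j(g,k)=a_jg+c_jk+b_j$ and $\Phi=\min_j\ell_j$. Then
\begin{equation}\label{eq:diff}
\ell_j-\ell_{j+1}=(a_j-a_{j+1})(g-u_j(k)).
\end{equation}

Consider a round of size $m_j$ in Phase 2 that takes $(g,k)$ to $(g',k')$. We have $k'\in\{k,k+1\}$ and $g\le g'\le g+m_j$. The choice of $j$ and (\ref{eq:gap}) give $g'\le u_{j+1}(k')$, and also $g'\ge u_{j-1}(k')$ if $j\ge1$. By (\ref{eq:diff}), the minimum in $\Phi(g',k')$ is attained at $j$ or $j+1$.

The round is affordable at both of these prices. It therefore increases $\Phi$ by at least the number of tests that it uses. Since $\Phi(0,0)=0$, Phase 2 uses at most
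\begin{equation}\label{eq:phase2}
1+a_j(N-K)+c_j(K-J)+6j
\end{equation}
tests, for every $j$. The first term allows for a final negative round with dummy items.

Phase 1 uses at most $\log N+2$ tests for each defective that it finds, and at most one more. If $K<J$, the algorithm ends there, and all the claims follow.

Let $K\ge J$. The minimum in $G_\lambda(N-K,K)$ is attained at the least $j$ with $s_j\ge(N-K)/K$. This $j$ is $O(\log N)$, so (\ref{eq:phase2}) gives (\ref{eq:dense}). Taking $j=J+2$ instead gives a total of $K(\log N+3)+O(\log N)$ tests. Since $K\ge\log N$, this proves (\ref{eq:sparse}).
\end{IEEEproof}

\begin{lemma}\label{lem:compare}
Let $f$ be concave on $[0,\infty)$, with $f(0)\ge1$ and $f(s)\ge I(s,1)$ for $s\ge6$. If $\rho\ge4/3$ and $\lambda+2\le\rho f(\lambda)$, then $G_\lambda(s,1)\le\rho f(s)$ for all $s\ge0$.
\end{lemma}

\begin{IEEEproof}
The function $G_\lambda(s,1)$ is piecewise linear, so by concavity it suffices to check $s=0$ and the breakpoints. Its values at $0$ and $\lambda$ are $1$ and $\lambda+2$.

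The breakpoints $16-5\lambda$ and $8$ lie in $[6,8]$, and its value at each is $s/4+4$. We have $I(6,1)>4.14$ and $I(8,1)>4.52$. Hence $s/4+4\le\frac43I(s,1)$ at both ends of $[6,8]$, and so throughout.

At $s=2^i$ with $i\ge4$ its value is $i+3$. Here $I(s,1)\ge i+1.35$, and $i+3\le\frac43(i+1.35)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Averaging the two bounds in (\ref{eq:pairs}) gives $M(K,N)\le\frac34(N+K)+\frac12$. For a $c$-competitive algorithm, Theorem \ref{thm:st} then gives, for each $N$, a $K$ with
\[ N+K\le c\left(\tfrac34(N+K)+\tfrac12\right)+a . \]
Letting $N\to\infty$ shows that $c\ge4/3$.

For the upper bound, use $\A_{\lambda_0}$ and put
\[ \rho=\frac{\lambda_0+2}{\lambda_0+1}=\frac{3\gamma+1}{3\gamma-1}. \]
Let $f(s)=\min\{s+1,\ s/3+\gamma\}$ for $s\le\theta$, and $f(s)=I(s,1)$ for $s\ge\theta$. This function is concave, by the tangency at $\theta$, and $f(\lambda_0)=\lambda_0+1$.

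For $K\ge1$ write $F=Kf((N-K)/K)$. If $N-K\le\theta K$ we use Theorems \ref{thm:lower} and \ref{thm:hsd}, and otherwise we use the counting bound and (\ref{eq:binom}). In both cases
\[ M(K,N)\ge F-O(\log N). \]
Lemma \ref{lem:compare} and (\ref{eq:dense}) show that the algorithm uses at most $\rho F+O(\log^2N)$ tests.

Suppose that $K>\log^2N$. If $N-K\le\theta K$, then $F\ge N/3$. Otherwise $F\ge K\log(N/K)\ge(1-o(1))\log^3N$. So both error terms are $o(F)$, and the algorithm uses at most $(\rho+o(1))M(K,N)$ tests.

If $1\le K\le\log^2N$, then (\ref{eq:binom}) gives $M(K,N)\ge(1-o(1))K\log N$. By (\ref{eq:sparse}), the algorithm uses $(1+o(1))M(K,N)$ tests.

These estimates are uniform in $K$. Given any $c>\rho$, the additive constant covers $K=0$ and the finitely many small values of $N$. Hence $\A_{\lambda_0}$ is $c$-competitive.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:cap}]
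1) Since $1+1/\varphi=\varphi$,
\[ \sum_{i\le K}\binom Ni\le\varphi^K\sum_{i\le N}\binom Ni\varphi^{-i}=\varphi^{N+K}. \]
So $B(K,N)\le(N+K)\log\varphi$, and Theorem \ref{thm:st} shows that no rate exceeds $\log\varphi$.

Conversely, let $f(s)=s+1$ for $s\le1$ and $f(s)=I(s,1)$ for $s\ge1$. This function is concave, and for $K\ge1$,
\[ B(K,N)\ge Kf((N-K)/K)-O(\log N). \]
Also $f(\varphi)=(\varphi+2)\log\varphi$, so Lemma \ref{lem:compare} applies with $\lambda=\varphi$ and $\rho=1/\log\varphi$. Splitting at $K=\log^2N$ as before shows that $\A_\varphi$ has every rate below $\log\varphi$.

2) For $K\le\log^2N$, use (\ref{eq:sparse}) and (\ref{eq:binom}). For larger $K=o(N)$, taking $j=\lceil\log(N/K)\rceil+2$ gives $G_\lambda(N-K,K)\le K(\log(N/K)+4)$. Now use (\ref{eq:dense}) and (\ref{eq:binom}).

3) Fix a small $\epsilon>0$ and a $(4/3+\epsilon)$-competitive algorithm. Theorem \ref{thm:st} gives a $K_N<N$ with
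\[ N+K_N\le(4/3+\epsilon)M(K_N,N)+a . \]
The two bounds in (\ref{eq:pairs}) imply that $|K_N/N-1/3|\le\epsilon+o(1)$. Hence $M(K_N,N)\ge(1-2\epsilon)N$ for large $N$.

Given a large $K$, take $N=\lfloor K/(1/3+2\epsilon)\rfloor$. Then $N\le3K$ and $K_N\le K$. Adding items or raising the bound on the number of defectives cannot make the problem easier, so Theorem \ref{thm:hsd} gives
\[ M(K,3K)+1\ge V(2K,K)\ge M(K_N,N)\ge(1-2\epsilon)N . \]
Letting $K\to\infty$ and then $\epsilon\to0$ completes the proof, since $M(K,3K)\le3K$.
\end{IEEEproof}

\section{Conclusion}

We have shown that the best competitive ratio for adaptive group testing lies between $4/3$ and $1.343$, and that the capacity with an unknown number of defectives is $\log\varphi$.

The exact value of $c^*$ remains open. The proof of Theorem \ref{thm:main} shows that $\A_2$ is $(4/3+\epsilon)$-competitive for every $\epsilon>0$, provided that
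\[ M(K,N)\ge\tfrac34\,G_2(N-K,K)-o(N) \]
holds uniformly for $N/7\le K<N$. The remaining gap could therefore be closed by a better lower bound for known $K$. By Theorem \ref{thm:cap}, any proof that $c^*=4/3$ must establish such a bound at $K=N/3$.

\begin{thebibliography}{99}

\bibitem{dorfman} R. Dorfman, ``The detection of defective members of large populations,'' \emph{Ann. Math. Statist.}, vol. 14, 1943.

\bibitem{bja} L. Baldassini, O. Johnson and M. Aldridge, ``The capacity of adaptive group testing,'' in \emph{Proc. IEEE ISIT}, 2013, arXiv:1301.7023.

\bibitem{hwang} F. K. Hwang, ``A method for detecting all defective members in a population by group testing,'' \emph{J. Amer. Statist. Assoc.}, vol. 67, 1972.

\bibitem{dh93} D.-Z. Du and F. K. Hwang, ``Competitive group testing,'' \emph{Discrete Appl. Math.}, vol. 45, 1993.

\bibitem{st} R. Scheidweiler and E. Triesch, ``Upper and lower bounds for competitive group testing,'' arXiv:2012.02630, 2020.

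\bibitem{wu} J. Wu, Y. Cheng, Z. Yang, F. Chu and J. He, ``A 1.431-competitive algorithm for combinatorial group testing,'' arXiv:2310.09320, 2023.

\bibitem{hhw} M. C. Hu, F. K. Hwang and J. K. Wang, ``A boundary problem for group testing,'' \emph{SIAM J. Algebraic Discrete Methods}, vol. 2, 1981.

\bibitem{barnoy} A. Bar-Noy, F. K. Hwang, I. Kessler and S. Kutten, ``A new competitive algorithm for group testing,'' \emph{Discrete Appl. Math.}, vol. 52, 1994.

\bibitem{dxsc} D.-Z. Du, G.-L. Xue, S.-Z. Sun and S.-W. Cheng, ``Modifications of competitive group testing,'' \emph{SIAM J. Comput.}, vol. 23, 1994.

\bibitem{schlaghoff} J. Schlaghoff and E. Triesch, ``Improved results for competitive group testing,'' \emph{Combin. Probab. Comput.}, vol. 14, 2005.

\bibitem{du} D.-Z. Du and F. K. Hwang, \emph{Combinatorial Group Testing and Its Applications}, 2nd ed. World Scientific, 2000.

\bibitem{aldridge} M. Aldridge, ``Rates of adaptive group testing in the linear regime,'' arXiv:1901.09687, 2019.

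\bibitem{hsd} F. K. Hwang, T. T. Song and D.-Z. Du, ``Hypergeometric and generalized hypergeometric group testing,'' \emph{SIAM J. Algebraic Discrete Methods}, vol. 2, 1981.

\bibitem{dh82} D.-Z. Du and F. K. Hwang, ``Minimizing a combinatorial function,'' \emph{SIAM J. Algebraic Discrete Methods}, vol. 3, 1982.

\bibitem{rc} L. Riccio and C. J. Colbourn, ``Sharper bounds in adaptive group testing,'' \emph{Taiwanese J. Math.}, vol. 4, 2000.

\bibitem{blackwell} D. Blackwell, ``An analog of the minimax theorem for vector payoffs,'' \emph{Pacific J. Math.}, vol. 6, 1956.

\end{thebibliography}

\end{document}
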